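\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lu}{\theta^{\mathrm{LU}}}
\newcommand{\ec}{\theta^{\mathrm{ECB}}}
\newcommand{\tq}{\theta^{\mathrm{QQ}}}
\newcommand{\Hl}{H^{\mathrm{LU}}}
\newcommand{\Hq}{H^{\mathrm{QQ}}}

\begin{document}
\allowdisplaybreaks

\title{\Large A Sharp Bracketing Relationship for Long-Term Policy Evaluation\\ under Monotone Selection}
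\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a short experiment is combined with long observational records, the estimands based on latent unconfoundedness (LU) and on equi-confounding bias (ECB) bracket the long-term treatment effect, provided that the dynamics are non-explosive, a stochastic dominance condition holds, and one of the two assumptions is exactly true \citep{ps2024}. We study the case in which neither is true. Selection may be any monotone function of latent traits and of the short-term potential outcome. We give necessary and sufficient conditions on the outcome process for the bracket to contain the true effect under every such rule. We then derive the sharp identified set in closed form, with no shape restriction on the observed distribution. This set lies inside the LU--ECB bracket, equals it under the earlier conditions on dynamics and dominance, and can otherwise shrink to a single interior point. A scale-free version, with changes-in-changes in place of ECB, gives the sharp identified set for the whole counterfactual distribution.
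\end{abstract}

\newpage
\section{Introduction}

Experiments often end before the outcomes that matter for policy are realized. Administrative records cover those outcomes, but the treatment they record is not randomized. Two assumptions allow the first source to correct the selection in the second: the \textit{latent unconfoundedness} (LU) condition of \citet{aci2020} and the \textit{equi-confounding bias} (ECB) condition of \citet{ghassami2022}.

\citet[Theorem 3.1]{ps2024} order the resulting estimands. If expected untreated growth decreases in the short-term outcome, and if the untreated stochastically dominate the population in that outcome, then $\lu\le\ec$. The true effect $\theta$ is therefore bracketed when LU or ECB holds. In that case, however, $\theta$ is an endpoint of the bracket. LU is suited to selection on the short-term outcome alone, and ECB to selection on permanent traits alone. When people respond to both, both conditions generally fail, and the ordering says nothing about $\theta$. \citet{dl2019} point out the same gap in their bracketing theorem for conventional panels.

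This paper fills the gap. We allow the probability of treatment to be any monotone function of a vector of latent traits and of the short-term potential outcome, and we obtain three results.

First, $\lu\le\theta\le\ec$ holds for every such selection rule \textit{if and only if} the outcome process satisfies two conditions, which we call persistence and mean reversion (Theorem \ref{thm:iff}). Neither LU nor ECB is assumed, and neither are the two shape restrictions of \citet{ps2024}.

Second, we find the sharp identified set in this model for every observed distribution (Theorem \ref{thm:sharp}). It is an interval $[\underline\theta,\overline\theta]$ with explicit endpoints, and
\[
\lu\le\underline\theta\le\theta\le\overline\theta\le\ec .
\]
Under the shape restrictions of \citet{ps2024}, the two outer inequalities are equalities, so their bracket cannot be improved (Corollary \ref{cor:old}). Without those restrictions, both can be strict. The set does not shrink if we also impose a scalar trait, a threshold selection rule, and parallel trends across types.

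Third, we remove the dependence on the scale of the outcome (Theorem \ref{thm:dist}). Under rank versions of the two conditions, the identified set for the counterfactual distribution consists exactly of the distributions between the LU and the changes-in-changes counterfactuals. This brackets all quantile effects at once.

In the broader literature, bracketing between lagged-outcome adjustment and difference-in-differences goes back to \citet[Section 5.4]{ap2009} for linear models and to \citet{dl2019} for nonparametric ones. \citet{ps2024b,ps2026} place a hybrid estimand between the two. All these results locate the true effect by assuming that one of the competing conditions is exact. The closest work that does not is model-specific. \citet{cf2015} analyzes both biases in a parametric model of earnings and program entry. \citet[Supplementary Section A2.6]{wx2026} prove the bracket in a linear model with one factor whose loading stays within a band, and show that it fails outside the band. Our strategy of asking what must hold for all rules in a class follows \citet{gsw2022}, who use it to characterize parallel trends. Monotone selection as a source of bounds is due to \citet{mp2000}, and \citet{ob2024} bounds long-term effects under different restrictions on the link between short- and long-term outcomes. To our knowledge, none of these papers gives a nonparametric characterization of when the bracket is valid, or the associated identified sets.

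\section{Data Combination and the Two Estimands}

\subsection{The Baseline Setup}

Each unit belongs to an experimental population ($G=E$) or an observational one ($G=O$). It has a binary treatment $W$, short- and long-term potential outcomes $Y_1(w)$ and $Y_2(w)$, and realized outcomes $Y_t=Y_t(W)$. The experiment records $(W,Y_1)$, and the observational data record $(W,Y_1,Y_2)$. We suppress covariates, so all statements may be read within a covariate cell. \textit{Unless indicated otherwise, probabilities and expectations are conditional on $G=O$.} Write
\[
S=Y_1(0),\qquad L=Y_2(0),\qquad p=\P(W=1),\qquad e(s)=\P(W=1\mid S=s),
\]
and let $\Psi(s)=\E[L-S\mid S=s,W=0]$ be expected growth among the untreated. The target is the long-term effect on the treated, $\theta=\E[Y_2(1)-Y_2(0)\mid W=1]$.

\begin{assumption}[Baseline]\label{a:base}
(i) Both arms of the experiment have positive probability, and $W\indep(Y_1(w),Y_2(w))\mid G=E$ for each $w$.
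(ii) For each $w$, $(Y_1(w),Y_2(w))$ is integrable and has the same law in the two populations.
(iii) $0<p<1$, $e(S)<1$ a.s., and $\E|\Psi(S)|<\infty$.
\end{assumption}

Parts (i) and (ii) are internal and external validity. Part (iii) makes the LU estimand well defined. The control arm of the experiment reveals the law of $S$, and the observational data reveal $\P(S\in\cdot\,,W=0)$. The joint law of $(S,W)$ is therefore identified, as is the law of $(S,L)$ given $W=0$. A conventional two-period panel identifies the same objects, so our results apply there too.

\subsection{The Two Estimands and Their Biases}

Let $\gamma=\E[L-S]$ be mean untreated growth. Since $\E[Y_2]=p\theta+\E[L]$, we have
\begin{equation}\label{eq:T}
\theta=T(\gamma),\qquad\text{where}\quad T(c)=\frac{\E[Y_2]-\E[S]-c}{p}.
\end{equation}
The map $T$ is identified and decreasing. LU requires $W\indep L\mid S$, and ECB requires $\Cov(W,L-S)=0$. Each supplies a value of $\gamma$, and the estimands compared by \citet{ps2024} can be written as
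\[
\lu=T\big(\E[\Psi(S)]\big),\qquad \ec=T\big(\E[\Psi(S)\mid W=0]\big).
\]
For any integrable $Z$,
\begin{equation}\label{eq:Z}
\E[Z\mid S,W=0]=\E[Z\mid S]-\frac{\Cov(W,Z\mid S)}{1-e(S)} .
\end{equation}
This identity and its unconditional version give
\begin{equation}\label{eq:bias}
\theta-\lu=-\frac1p\,\E\left[\frac{\Cov(W,L\mid S)}{1-e(S)}\right],
\qquad
\ec-\theta=\frac{\Cov(W,L-S)}{p(1-p)} .
\end{equation}

\subsection{Monotone Selection}

Let $A\in\R^k$ be a vector of latent traits, such as ability, family resources, or private information about future outcomes.

\begin{assumption}[Monotone Selection]\label{a:mon}
$\P(W=1\mid A,S,L)=\pi(A,S)$ for a Borel function $\pi:\R^{k+1}\to[0,1]$ that is non-increasing in each argument.
\end{assumption}

In words, units with worse traits or a worse short-term outlook are more likely to be treated. We call such a $\pi$ a \textit{monotone rule}. It is \textit{admissible} if the treatment it generates satisfies Assumption \ref{a:base} (iii).

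\section{The Main Result: Sharp Bracketing}\label{sec:main}

A Borel set is an \textit{upper set} if its indicator is non-decreasing in each coordinate, and a \textit{lower set} if its indicator is non-increasing. The next two assumptions concern only the outcome process $(A,S,L)$ and do not involve treatment.

\begin{assumption}[Persistence]\label{a:P}
$\Cov(\one_B(A),L\mid S)\ge0$ a.s.\ for every upper set $B\subset\R^k$.
\end{assumption}

Among units with the same short-term outcome, those with better traits do better on average in the long run. For scalar $A$, this is a conditional form of the expectation dependence of \citet{wright1987}.

\begin{assumption}[Mean Reversion]\label{a:R}
$\Cov(\one_U(A,S),L-S)\le0$ for every upper set $U\subset\R^{k+1}$.
\end{assumption}

A group chosen for being ahead does not grow faster than the population. Section \ref{sec:models} verifies both assumptions in familiar models.

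\begin{theorem}[Necessary and Sufficient Conditions]\label{thm:iff}
Fix the law of $(A,S,L)$, and maintain Assumption \ref{a:base} (i)--(ii).
\begin{enumerate}
\item[(a)] $\lu\le\theta$ for every admissible monotone rule if and only if Assumption \ref{a:P} holds.
\item[(b)] $\theta\le\ec$ for every admissible monotone rule if and only if Assumption \ref{a:R} holds.
\end{enumerate}
The same two assumptions characterize the reversed inequalities for non-decreasing rules.
\end{theorem}

\noindent The proof is in Appendix \ref{app:iff}.

We next ask whether the data can narrow the bracket. Define
\begin{equation}\label{eq:bounds}
\underline\gamma=\sup_{I}\ \E[\Psi(S)\mid S\in I,\ W=0],
\qquad
\overline\gamma=\inf_{J_0\subset J_1}\E[\Psi(S)\mid S\in J_W].
\end{equation}
Here $I$ ranges over the upper sets of $\R$, and $J_0\subset J_1$ range over the lower sets of $\R$. These sets are half-lines, $\emptyset$, or $\R$, and conditioning events of probability zero are excluded. The event $\{S\in J_W\}$ selects the untreated below one cutoff and the treated below a weakly higher cutoff. Both quantities in \eqref{eq:bounds} are identified. Set
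\[
\underline\theta=T(\overline\gamma),\qquad\overline\theta=T(\underline\gamma).
\]
The choices $J_0=J_1=\R$ and $I=\R$ show that $\lu\le\underline\theta$ and $\overline\theta\le\ec$.

Let $\Theta$ be the set of values of $\theta$ over all data-generating processes, with any $k$ and $A$, that produce the observed distribution and satisfy Assumptions \ref{a:base}, \ref{a:mon}, \ref{a:P} and \ref{a:R}.

\begin{theorem}[Sharp Bracketing]\label{thm:sharp}
Suppose that Assumption \ref{a:base} holds.
\begin{enumerate}
\item[(a)] $\Theta=[\underline\theta,\overline\theta]\subset[\lu,\ec]$, where an interval with reversed endpoints is empty.
\item[(b)] Every point of $\Theta$ is attained by a process in which, in addition, $A$ is scalar, $W=\one\{S\le\tau(A)\}$ for a non-increasing $\tau:\R\to[-\infty,\infty]$, $\E[L\mid A,S]$ is non-decreasing in $A$, and $\E[L-S\mid A]$ is constant.
\end{enumerate}
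\end{theorem}

\noindent The proof is in Appendix \ref{app:sharp}.

\begin{corollary}[Sharpness of the LU--ECB Bracket]\label{cor:old}
Suppose that Assumption \ref{a:base} holds, $\Psi$ is non-increasing, and $\lu\le\ec$. Then $\Theta=[\lu,\ec]$, and every point is attained with three latent types. In particular, this holds under Assumptions 3.1 and 3.2 (i) of \citet{ps2024}.
\end{corollary}

\noindent The proof is in Appendix \ref{app:old}.

\bigskip\noindent
\textbf{Implications of Theorems \ref{thm:iff} and \ref{thm:sharp}:}
A researcher can report the bracket without believing that either endpoint is correct. She need not know the direction of selection either. Under Assumptions \ref{a:P} and \ref{a:R}, $\theta$ lies between the two estimands whether $\pi$ is non-increasing or non-decreasing. Moreover, the model is refutable, and $\underline\gamma\le\overline\gamma$ exhausts its testable content beyond the baseline setup.

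Some restriction on selection is unavoidable. If $\theta\le\ec$ held for all rules, monotone or not, then applying \eqref{eq:bias} to $\pi$ and to $1-\pi$ would force $\E[L-S\mid A,S]$ to be constant. This is a martingale condition of the kind found by \citet{gsw2022}, and it collapses the bracket to a point.

\medskip\noindent
\textbf{Contributions of Theorem \ref{thm:sharp} to the Literature:}
The earlier bracketing theorems use the monotonicity of $\Psi$ and stochastic dominance to order two estimands. In our model the ordering follows without them, and they instead serve to make the bracket sharp. When they fail, \eqref{eq:bounds} can improve both ends. Part (b) shows that the width of $\Theta$ is not due to the generality of the model, since a threshold-crossing model with fixed effects already fills the whole interval.

\begin{remark}[Several Short-Term Outcomes]
Let $S\in\R^d$ have first coordinate $Y_1(0)$. Measure growth from that coordinate, and let $I,J_0,J_1$ be upper and lower sets of $\R^d$. Theorem \ref{thm:sharp} (a) continues to hold. Steps 1 and 2 of its proof are unchanged, and in place of Step 3 one takes $A=1-W$. Assumption \ref{a:R} is then inequality \eqref{eq:dual}, and Assumption \ref{a:P} follows from $\zeta(s,1)\le\zeta(s,0)$.
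\end{remark}

\section{Numerical Evidence}

Let $S$ be uniform on four points, with
\begin{center}
\begin{tabular}{c|cccc}
$s$&1&2&3&4\\\hline
$e(s)$&$2/5$&$4/5$&$1/5$&$3/5$\\
$\Psi(s)$&$0$&$2$&$-1$&$0$
\end{tabular}
\end{center}
so that $p=1/2$. The function $\Psi$ is not monotone, and the distribution functions of $S$ and of $S$ given $W=0$ cross. Both shape restrictions of \citet{ps2024} thus fail. We have $\E[\Psi(S)]=1/4$ and $\E[\Psi(S)\mid W=0]=-1/5$, so $\ec-\lu=9/10$.

As $j$ runs from 1 to 4, the sums $20\,\E[\Psi(S)\one\{S\le j,W=w\}]$ equal $(0,8,7,7)$ for $w=1$ and $(0,2,-2,-2)$ for $w=0$. It follows that $\overline\gamma=0$, attained at $J_0=J_1=(-\infty,1]$, and that $\underline\gamma=0$, attained at $I=[4,\infty)$. The effect is point identified, strictly inside the bracket:
\[
\Theta=\{\lu+1/2\}=\{\ec-2/5\}.
\]

Corollary \ref{cor:old} also bears on the class-size application of \citet{ps2024}. For their first subpopulation, they estimate $\lu$ at $0.186$ and $\ec$ at $0.479$, using a linear specification whose implied $\Psi$ is decreasing. If that specification is correct, $[0.186,0.479]$ estimates the sharp identified set of our model, whether or not LU or ECB holds. We have not reanalyzed their data.

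\section{Characterizing the Bracket under Economic Models}\label{sec:models}

The following sufficient conditions are easy to check. Let $\mu(a,s)=\E[L\mid A=a,S=s]$.

\begin{proposition}\label{prop:suff}
Let $A$ be scalar.
\begin{enumerate}
\item[(a)] Assumption \ref{a:P} holds if $\mu(a,s)$ is non-decreasing in $a$.
\item[(b)] Suppose that $\mu(a,s)-s$ is non-increasing in $s$. Then Assumption \ref{a:R} holds if $\E[L-S\mid A]$ is constant. It also holds if $\E[L-S\mid A]$ is non-increasing in $A$ and $S$ is stochastically non-decreasing in $A$.
\end{enumerate}
\end{proposition}

\noindent The proof is in Appendix \ref{app:suff}.

\subsection{Through the Lens of Permanent and Transitory Components}

Consider
\[
S=A+\varepsilon,\qquad L=c+bA+\rho\varepsilon+u,\qquad \varepsilon\indep A,\qquad \E[u\mid A,\varepsilon]=0,
\]
where $A$ is not a function of $S$. Then $\mu(a,s)=c+(b-\rho)a+\rho s$. Assumption \ref{a:P} is therefore equivalent to $b\ge\rho$. Taking $U=\{A>a\}$ shows that Assumption \ref{a:R} requires $b\le1$. Conversely, Proposition \ref{prop:suff} applies when $\rho\le b\le1$. Hence the bracket is valid for every admissible monotone rule if and only if
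\[
\rho\le b\le1 .
\]
That is, the permanent component must persist at least as much as the transitory one and must not be amplified. This is a band condition in the spirit of \citet{wx2026}. It includes the two-way fixed-effect model with stationary autoregressive errors independent of the fixed effect.

\subsection{Through the Lens of Ashenfelter and Card's (1985) Model}

In the model of \citet{ac1985}, units enroll when their discounted untreated outcomes are low:
\[
W=\one\{S+\beta L\le C\},\qquad\beta\in[0,1].
\]
We let the threshold $C$ be independent of $(S,L)$ and maintain Assumption \ref{a:base}. \citet[Section 5.1]{ps2024} observe that LU and ECB both generally fail when $\beta>0$.

The bracket survives. Suppose that $(S-\E[S],L-\E[L])$ is exchangeable, and take $A=S+L$. Since $S+\beta L=\beta A+(1-\beta)S$, the rule is monotone. Also $\mu(a,s)=a-s$, and exchangeability makes $\E[L-S\mid A]$ constant. Proposition \ref{prop:suff} and Theorem \ref{thm:iff} give $\lu\le\theta\le\ec$ for \textit{every} $\beta\in[0,1]$. The lower end is exact at $\beta=0$. The upper end is exact at $\beta=1$, by the symmetry argument behind symmetric differencing \citep{ac1985,cf2015}.

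\section{Sensitivity to the Scale of the Outcome}\label{sec:dist}

ECB and Assumption \ref{a:R} depend on the units in which $S$ and $L$ are measured. We now give a version that uses only ranks. In this section $S$ has a continuous distribution function, while $L$ may have atoms.

Let $F_w$ be the distribution function of $S$ given $W=w$. Let $K$ and $H$ be those of $L$ given $W=0$ and $W=1$, respectively, so that $H$ is the unknown counterfactual. Put $\Gamma(u)=\P(F_0(S)\le u\mid W=1)$. Since $e(S)<1$, the law $F_1$ is absolutely continuous with respect to $F_0$. Thus $\Gamma$ is continuous, $\Gamma(0)=0$, $\Gamma(1)=1$, and $F_1=\Gamma\circ F_0$. Two identified candidates for $H$ are
\[
\Hl(y)=\E\big[\P(L\le y\mid S,W=0)\bigm|W=1\big],\qquad \Hq(y)=\Gamma(K(y)).
\]
The second is the changes-in-changes counterfactual of \citet{ai2006}, which corresponds to the quantile-quantile version of ECB in \citet{ghassami2022}. We have $\lu=\E[Y_2\mid W=1]-\int y\,d\Hl(y)$, and we define $\tq$ in the same way from $\Hq$.

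For each $y$, choose $\sigma_y\in[-\infty,\infty]$ with $\P(S\le\sigma_y)=\P(L\le y)$, and let
\[
Z_y=\one\{L>y\}-\one\{S>\sigma_y\}.
\]

\begin{assumption}[Persistence and Mean Reversion in Ranks]\label{a:rank}
For every $y$: (i) Assumption \ref{a:P} holds with $\one\{L>y\}$ in place of $L$; and (ii) Assumption \ref{a:R} holds with $Z_y$ in place of $L-S$.
\end{assumption}

Part (ii) is implied by \textit{time homogeneity}:
\begin{equation}\label{eq:TH}
\P(L>y\mid A)=\P(S>\sigma_y\mid A)\quad\text{a.s.\ for every }y.
\end{equation}
Indeed, given $A$, an upper set $U$ is an upper half-line in $S$. Hence
\[
\P(L>y,\,U\mid A)\le\min\{\P(S>\sigma_y\mid A),\P(U\mid A)\}=\P(S>\sigma_y,\,U\mid A).
\]
Condition \eqref{eq:TH} holds if $Y_t(0)=h_t(V_t)$, where the $h_t$ are strictly increasing and $V_1,V_2$ have the same law given $A$. Their serial dependence is unrestricted, so (ii) then needs no separate non-explosiveness condition.

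\begin{theorem}[Scale-Free Bracketing]\label{thm:dist}
Maintain Assumption \ref{a:base}, and let $S$ have a continuous distribution function. In (b) and (c), suppose also that $\Hl$ and $\Hq$ have finite first moments.
\begin{enumerate}
\item[(a)] Fix the law of $(A,S,L)$. Then $\Hl\le H$ for every admissible monotone rule if and only if Assumption \ref{a:rank} (i) holds. Likewise, $H\le\Hq$ for every admissible monotone rule if and only if Assumption \ref{a:rank} (ii) holds.
\item[(b)] Under Assumptions \ref{a:mon} and \ref{a:rank}, the identified set for $H$ is the set of all distribution functions with $\Hl\le H\le\Hq$. If it is nonempty, the identified set for $\theta$ is $[\lu,\tq]$.
\item[(c)] If $e$ is non-increasing, then $\Hl\le\Hq$, whatever the law of $L$ given $(S,W=0)$. Every value of $\theta$ in $[\lu,\tq]$, and every value of $H(y)$ in $[\Hl(y),\Hq(y)]$ for a given $y$, is then attained by a process that also has binary $A$ and satisfies \eqref{eq:TH}.
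\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix \ref{app:dist}. Inverting the two envelopes in (b) gives sharp bounds on all quantile effects on the treated simultaneously.

\section{Summary}

Under monotone selection, the LU--ECB bracket contains the long-term effect even when both of its identifying assumptions fail. Persistence and mean reversion are exactly the conditions needed. Table \ref{tab} collects the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
&Means (Section \ref{sec:main})&Ranks (Section \ref{sec:dist})\\\hline
Bracket&$\lu\le\theta\le\ec$&$\Hl\le H\le\Hq$\\
Valid for all monotone rules iff&Assumptions \ref{a:P} and \ref{a:R}&Assumption \ref{a:rank}\\
Identified set&$[\underline\theta,\overline\theta]$&the whole bracket\\
Testable content&$\underline\gamma\le\overline\gamma$&$\Hl\le\Hq$\\
Scale&dependent&invariant\\\hline
\end{tabular}
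\caption{The two bracketing relationships.}\label{tab}
\end{table}

Our results concern identification, and we do not develop inference for \eqref{eq:bounds}. Sharpness in Theorem \ref{thm:sharp} is relative to a model with no known bounds on the support of $L$. Finally, if \eqref{eq:TH} is imposed and $e$ is not monotone, the bounds of Theorem \ref{thm:dist} remain valid, but we have not determined the identified set of that smaller model.

\appendix
\section*{Appendix}
\section{Mathematical Proofs}

We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. We use two elementary facts repeatedly. First, two non-decreasing functions of one real random variable have non-negative covariance (Chebyshev's inequality). Second, a bounded non-decreasing function is a constant plus a positive mixture of indicators of upper sets (the layer-cake formula).

\subsection{Proof of Theorem \ref{thm:iff}}\label{app:iff}

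Call a monotone rule \textit{interior} if its values lie in $[1/8,3/4]$. Interior rules are admissible, because $|\E[L\mid S,W=0]|\le4\,\E[\,|L|\mid S]$.

\begin{lemma}\label{lem}
Let $Z$ be an integrable function of $(S,L)$.
\begin{enumerate}
\item[(a)] If $\Cov(\one_B(A),Z\mid S)\ge0$ a.s.\ for every upper set $B$, then $\Cov(W,Z\mid S)\le0$ a.s.\ under every monotone rule. Conversely, the former condition holds if $\E[\Cov(W,Z\mid S)/(1-e(S))]\le0$ under every interior rule.
\item[(b)] If $\Cov(\one_U(A,S),Z)\le0$ for every upper set $U$, then $\Cov(W,Z)\ge0$ under every monotone rule. Conversely, the former condition holds if $\Cov(W,Z)\ge0$ under every interior rule.
\end{enumerate}
\end{lemma}

\begin{proof}
By Assumption \ref{a:mon}, $W$ may be replaced by $\pi(A,S)$ in all these covariances.

(a) Using a regular conditional distribution, define the finite signed measure $\nu_s(B)=\Cov(\one_B(A),Z\mid S=s)$. Outside a single null set of $s$, we have $\nu_s(B)\ge0$ for all finite unions $B$ of closed upper orthants with dyadic corners. If $M$ is compact, then $M+\R_+^k$ is a decreasing limit of such unions, obtained by rounding the points of $M$ down to finer dyadic grids. If $B$ is any upper set and $M\subset B$ is compact, then $M\subset M+\R^k_+\subset B$. Inner regularity of $|\nu_s|$ thus gives $\nu_s(B)\ge0$ for all upper sets $B$ at once. The layer-cake formula for $-\pi(\cdot,s)$ proves the first claim.

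For the converse, fix an upper set $B$ and a non-negative $C^1$ function $\varphi$ with compact support. Put
\[
\pi_\eta(a,s)=\tfrac12-\tfrac14\tanh s-\eta\,\varphi(s)\one_B(a).
\]
The derivative of $\tanh$ is bounded away from zero on the support of $\varphi$, so $\pi_\eta$ is an interior rule for small $\eta>0$. With $e_\eta(S)=\E[\pi_\eta(A,S)\mid S]$, the hypothesis gives
\[
\E\left[\frac{\varphi(S)\,\Cov(\one_B(A),Z\mid S)}{1-e_\eta(S)}\right]\ge0 .
\]
Let $\eta\downarrow0$. By dominated convergence, the inequality holds with the denominator $\frac12+\frac14\tanh S$, which does not depend on $\varphi$. Since $\varphi$ is arbitrary, the conditional covariance is non-negative a.s.

(b) The first claim is the layer-cake formula for $-\pi$. For the converse, take $\pi=\frac34-\frac12\one_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Combine \eqref{eq:bias} with Lemma \ref{lem}, taking $Z=L$ for (a) and $Z=L-S$ for (b). If $\pi$ is non-decreasing, then $1-\pi$ is a monotone rule, and both covariances in \eqref{eq:bias} change sign. For the converses in that case, use the rules $\frac12+\frac14\tanh s+\eta\varphi(s)\one_B(a)$ and $\frac14+\frac12\one_U$ in the same argument.
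\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

We use two published results.

\medskip\noindent
\textit{Minimax theorem} \citep[Theorem 2]{fan1953}. Let $\mathcal D$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal F$ be a convex set. If $\Phi:\mathcal D\times\mathcal F\to\R$ is affine in each argument and continuous in the first, then $\max_{\mathcal D}\inf_{\mathcal F}\Phi=\inf_{\mathcal F}\max_{\mathcal D}\Phi$.

\medskip\noindent
\textit{Monotone coupling} (\citealp{strassen1965}; \citealp[Theorem 1]{kko1977}). Let $\nu^+$ and $\nu^-$ be probability measures on a Polish space with a closed partial order $\preceq$. If $\int f\,d\nu^+\le\int f\,d\nu^-$ for all bounded non-decreasing Borel $f$, then they have a coupling concentrated on $\{(x,x'):x\preceq x'\}$.

\begin{proof}
By \eqref{eq:T}, it suffices to show that the identified set for $\gamma$ is $[\underline\gamma,\overline\gamma]$, with attainment as in (b).

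\medskip\noindent
\textbf{Step 1: Validity.}
Consider a process satisfying all the assumptions. By Assumption \ref{a:R} and the layer-cake formula,
\begin{equation}\label{eq:g}
\E[(L-S-\gamma)\,g(A,S)]\le0\quad\text{for all bounded non-decreasing }g.
\end{equation}
The function $g(a,s)=(1-\pi(a,s))\one_I(s)$ is non-decreasing. For this choice, \eqref{eq:g} reads $\E[(\Psi(S)-\gamma)\one\{S\in I,W=0\}]\le0$. Hence $\gamma\ge\underline\gamma$.

Next, for $J_0\subset J_1$,
\[
\P(S\in J_W\mid A,S,L)=\max\{\one_{J_0}(S),\ \pi(A,S)\one_{J_1}(S)\}
\]
is non-increasing in $(A,S)$. So \eqref{eq:g} gives $\E[(L-S-\gamma)\one\{S\in J_W\}]\ge0$. Lemma \ref{lem} (a) gives $\Cov(W,L\mid S)\le0$, which implies $\E[L-S\mid S,W]\le\Psi(S)$ a.s. Therefore $\E[(\Psi(S)-\gamma)\one\{S\in J_W\}]\ge0$, and $\gamma\le\overline\gamma$.

\medskip\noindent
\textbf{Step 2: Constructing the missing outcomes.}
Now fix any $\gamma\in[\underline\gamma,\overline\gamma]$. It is finite, since $\E[\Psi(S)\mid W=0]\le\underline\gamma$ and $\overline\gamma\le\E[\Psi(S)]$. Put $z=\Psi-\gamma$. Order $\R\times\{0,1\}$ by
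\[
(s,w)\preceq(s',w')\iff s\le s'\ \text{ and }\ w\ge w'.
\]
The lower sets of this order are exactly the sets $\{(s,w):s\in J_w\}$ with $J_0\subset J_1$ lower sets of $\R$. Let $\mathcal F$ be the convex set of bounded Borel functions that are non-increasing for $\preceq$. Let $\mathcal D$ be the set of $\delta$ with $0\le\delta\le1$ in $L^\infty$ of the law of $S$. This set is convex and weak-star compact. Define
\[
\Phi(\delta,f)=\E\big[\{z(S)-W\delta(S)z(S)^+\}\,f(S,W)\big].
\]
This map is affine in each argument, and it is weak-star continuous in $\delta$ because $z(S)$ is integrable.

Given $f\in\mathcal F$, choose $\delta(s)=\one\{f(s,1)<0\}$. Then $W\delta f=-Wf^-$, so
\[
\Phi(\delta,f)=\E[zf^+]-\E[(1-W)zf^-]+\E[Wz^-f^-].
\]
The function $f^+$ is a positive mixture of indicators of lower sets of $\preceq$, so $\E[zf^+]\ge0$ because $\gamma\le\overline\gamma$. The function $f^-(\cdot,0)$ is a positive mixture of indicators of upper sets of $\R$, so $\E[(1-W)zf^-]\le0$ because $\gamma\ge\underline\gamma$. The last term is non-negative. Thus $\max_\delta\Phi(\delta,f)\ge0$ for every $f$.

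By the minimax theorem, a single $\delta$ works for all $f$. With $\zeta(s,w)=z(s)-w\delta(s)z(s)^+$, we obtain
\begin{equation}\label{eq:dual}
\E[\zeta(S,W)f(S,W)]\ge0\quad\text{for all }f\in\mathcal F,
\qquad\text{and}\qquad \zeta(s,1)\le\zeta(s,0).
\end{equation}
Taking $f=\pm1$ gives $\E[\zeta(S,W)]=0$.

Start from the process that generated the data. For treated units of the observational population, replace $L$ by $S+\gamma+\zeta(S,1)$, and change nothing else there. The new $L$ is integrable because $|\zeta|\le|z|$, and
\[
\E[L-S-\gamma\mid S,W]=\zeta(S,W).
\]
In particular, $\E[L-S]=\gamma$. Give the experimental population the same law of potential outcomes, with treatment randomized as before. The laws of $Y_1(0)$ and $Y_1(1)$ have not changed. Hence the observed distribution is unchanged, and Assumption \ref{a:base} holds.

\medskip\noindent
\textbf{Step 3: Constructing the latent trait.}
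We assign each unit a threshold $\tau\in[-\infty,\infty]$. A unit with $\zeta(S,W)=0$ receives $\tau=+\infty$ if treated and $\tau=-\infty$ if untreated.

Let $m=\E[\zeta^+]=\E[\zeta^-]$. If $m=0$, this covers almost all units. Otherwise, let $\nu^\pm$ have density $\zeta^\pm/m$ with respect to the law of $(S,W)$. By \eqref{eq:dual} and the monotone coupling theorem, $\nu^+$ and $\nu^-$ have a coupling $\kappa$ concentrated on pairs $x=(s,w)\preceq x'=(s',w')$. Define
\[
t(x,x')=\begin{cases}+\infty&\text{if }(w,w')=(1,1),\\ s&\text{if }(w,w')=(1,0),\\ -\infty&\text{if }(w,w')=(0,0).\end{cases}
\]
In the middle case, $s<s'$ holds $\kappa$-a.s., since $s=s'$ would give $\zeta(s,1)>0>\zeta(s,0)$, contrary to \eqref{eq:dual}. Consequently $w=\one\{s\le t(x,x')\}$ and $w'=\one\{s'\le t(x,x')\}$ hold $\kappa$-a.s.

A unit with $\zeta(S,W)>0$ sets $x=(S,W)$ and draws $x'$ from the conditional law of $\kappa$ given $x$. A unit with $\zeta(S,W)<0$ sets $x'=(S,W)$ and draws $x$ from the conditional law given $x'$. In both cases $\tau=t(x,x')$, and the draws are independent of $L$ given $(S,W)$.

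Let $A=-\tanh\tau\in[-1,1]$. Then $W=\one\{S\le\tau\}$ a.s., and $\tau$ is a non-increasing function of $A$. Assumption \ref{a:mon} therefore holds with $\pi(a,s)=\one\{s\le\tau(a)\}$. Moreover,
\[
\E[L\mid A,S]=S+\gamma+\zeta(S,\pi(A,S))
\]
is non-decreasing in $A$, so Assumption \ref{a:P} follows from Chebyshev's inequality given $S$.

Finally, for any bounded Borel $g$, writing $a=-\tanh t(x,x')$,
\[
\E[(L-S-\gamma)g(A,S)]=\E[\zeta(S,W)g(A,S)]=m\int\{g(a,s)-g(a,s')\}\,d\kappa(x,x'),
\]
where the right side is read as zero if $m=0$. It vanishes when $g$ does not depend on $s$, which shows that $\E[L-S\mid A]=\gamma$. It is non-positive when $g$ is non-decreasing in $s$, which gives Assumption \ref{a:R}. This proves (a) and (b).
\end{proof}

\subsection{Proof of Corollary \ref{cor:old}}\label{app:old}

\begin{proof}
Fix $\gamma$ with $\E[\Psi(S)\mid W=0]\le\gamma\le\E[\Psi(S)]$. Put $z=\Psi-\gamma$ and $d=\E[z(S)]/p\ge0$. As in Step 2 above, modify only the missing outcomes, this time setting $L=S+\Psi(S)-d$ for the treated. Then $\E[L-S]=\gamma$, and
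\[
n:=\E[(z-d)W]=-\E[z(1-W)]\ge0 .
\]
Assign $A=2$ to a random fraction $n/\E[(z-d)^+W]$ of the treated with $z(S)>d$, and to a random fraction $n/\E[z^-(1-W)]$ of the untreated with $z(S)<0$. Both fractions lie in $[0,1]$, with $0/0=0$. Assign $A=1$ to the remaining treated and $A=3$ to the remaining untreated. By construction, $\E[(L-S-\gamma)\one\{A=a\}]=0$ for each $a$.

For $a=1,2,3$, respectively, we may take
\[
\pi(a,\cdot)=1,\quad \one\{z>d\},\quad 0,
\]
and $\mu(a,s)-s-\gamma$ equal to
\[
z(s)-d,\quad \operatorname{median}\{z(s)-d,\,0,\,z(s)\},\quad z(s).
\]
Since $z$ is non-increasing, $\pi$ is a monotone rule and $\mu$ satisfies the hypotheses of Proposition \ref{prop:suff}. Hence $T(\gamma)\in\Theta$. The reverse inclusion is Theorem \ref{thm:sharp} (a).

For the last sentence of the corollary, the cited assumptions state that $\Psi$ is non-increasing and that $S$ given $W=0$ stochastically dominates $S$. They give $\E[\Psi(S)\mid W=0]\le\E[\Psi(S)]$, that is, $\lu\le\ec$.
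\end{proof}

\subsection{Proof of Proposition \ref{prop:suff}}\label{app:suff}

\begin{proof}
Part (a) is Chebyshev's inequality given $S$. For (b), write $\one_U$ for $\one_U(A,S)$. Then
\[
\Cov(\one_U,L-S)=\E\big[\Cov(\one_U,\,\mu(A,S)-S\mid A)\big]+\Cov\big(\E[\one_U\mid A],\,\E[L-S\mid A]\big).
\]
The first term is non-positive by Chebyshev's inequality given $A$. The second vanishes if $\E[L-S\mid A]$ is constant. In the other case, $\E[\one_U\mid A]$ is non-decreasing in $A$, so the second term is also non-positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dist}}\label{app:dist}

\begin{proof}
\textbf{(a)} Applying \eqref{eq:Z} to $\one\{L>y\}$ gives
\[
H(y)-\Hl(y)=-\frac1p\,\E\left[\frac{\Cov(W,\one\{L>y\}\mid S)}{1-e(S)}\right].
\]
The first equivalence thus follows from Lemma \ref{lem} (a). The second follows from Lemma \ref{lem} (b) once we show that
\begin{equation}\label{eq:equiv}
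H(y)\le\Hq(y)\iff\Cov(W,Z_y)\ge0 .
\end{equation}
Since $\E[Z_y]=0$, we have $\Cov(W,Z_y)=p\{F_1(\sigma_y)-H(y)\}$. By the definition of $\sigma_y$,
\[
p\{F_1(\sigma_y)-H(y)\}=(1-p)\{K(y)-F_0(\sigma_y)\}.
\]
If this quantity is non-negative, then $\Hq(y)=\Gamma(K(y))\ge\Gamma(F_0(\sigma_y))=F_1(\sigma_y)\ge H(y)$. If it is negative, then $\Hq(y)\le F_1(\sigma_y)<H(y)$. This proves \eqref{eq:equiv}.

\medskip\noindent
\textbf{(b)} Validity follows from (a). For sharpness, we again change only the missing outcomes. For each treated unit, draw $L^\circ$ from the law of $L$ given $(S,W=0)$, so that $L^\circ$ has distribution function $\Hl$ among the treated. Let $V$ be its rank, with ties broken at random. Then $V$ is uniform given $W=1$, and $L^\circ=(\Hl)^{-1}(V)$ a.s.

Given a distribution function $H$ between the two envelopes, set $L=H^{-1}(V)$ for the treated. This variable is integrable, and $L\le L^\circ$. Take $A=1-W$, which satisfies Assumption \ref{a:mon}. Since $L\le L^\circ$,
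\[
\P(L>y\mid S,W=1)\le\P(L>y\mid S,W=0),
\]
which is Assumption \ref{a:rank} (i).

For (ii), every event $\{(A,S)\in U\}$ with $U$ an upper set is a.s.\ of the form
\[
D=\{S>s,W=0\}\cup\{S>t,W=1\},\qquad -\infty\le s\le t\le\infty .
\]
Note that $Z_y\ge0$ on $\{S\le\sigma_y\}$, that $Z_y\le0$ on $\{S>\sigma_y\}$, and that $\E[Z_y]=0$. There are three cases.
\begin{itemize}
\item If $\sigma_y\le s$, then $Z_y\le0$ on $D$.
\item If $\sigma_y\ge t$, then $Z_y\ge0$ off $D$.
\item If $s<\sigma_y<t$, then $\E[Z_y\one_D]\le\E[Z_y(1-W)]=-\Cov(W,Z_y)\le0$ by \eqref{eq:equiv}.
\end{itemize}
In each case $\E[Z_y\one_D]\le0$, as required. Mixtures of $\Hl$ and $\Hq$ produce every value of $\theta$ in $[\lu,\tq]$.

\medskip\noindent
\textbf{(c)} First take $L=L^\circ$ for the treated, and let $A$ be constant. Then $\pi=e$ is a monotone rule, \eqref{eq:TH} holds trivially, and $H=\Hl$. Part (a) gives $\Hl\le\Hq$.

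For $\lambda\in[0,1]$, let $u_\lambda(y)\in[0,1]$ be the solution of
\begin{equation}\label{eq:u}
\lambda p\,\Gamma(u)+(1-p)u=\lambda p\,\Hl(y)+(1-p)K(y).
\end{equation}
The left side is continuous and strictly increasing in $u$, from $0$ to $\lambda p+1-p$. So the solution exists, is unique, and is continuous in $\lambda$, and $N_\lambda=\Gamma\circ u_\lambda$ is a distribution function.

We claim that $\Hl\le N_\lambda\le\Hq$. If $\Gamma(u_\lambda(y))<\Hl(y)$, then $\Hl(y)\le\Gamma(K(y))$ forces $u_\lambda(y)<K(y)$, and these two strict inequalities contradict \eqref{eq:u}. Thus $N_\lambda\ge\Hl$. Equation \eqref{eq:u} then gives $u_\lambda\le K$, so $N_\lambda\le\Hq$.

Give every untreated unit $A=1$. Independently of everything else, give a treated unit $A=1$ and $L=L^\circ$ with probability $\lambda$. Otherwise give it $A=0$ and $L=N_\lambda^{-1}(V)\le L^\circ$. Within the type $A=1$, the law of $L$ given $S$ does not depend on $W$. The selection rule is therefore
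\[
\pi(0,s)=1,\qquad \pi(1,s)=\frac{\lambda e(s)}{\lambda e(s)+1-e(s)}\quad(\text{with }0/0=0),
\]
which is monotone. Assumption \ref{a:rank} (i) holds because $N_\lambda^{-1}(V)\le L^\circ$.

Given $y$, choose $\sigma\in[-\infty,\infty]$ with $F_0(\sigma)=u_\lambda(y)$, so that $F_1(\sigma)=N_\lambda(y)$. Then
\[
\P(L\le y,A=0)=(1-\lambda)pN_\lambda(y)=\P(S\le\sigma,A=0),
\]
and \eqref{eq:u} states that $\P(L\le y,A=1)=\P(S\le\sigma,A=1)$. Hence $\sigma$ is a valid choice of $\sigma_y$, and \eqref{eq:TH} holds. This implies Assumption \ref{a:rank} (ii).

The counterfactual in this process is $H_\lambda=\lambda\Hl+(1-\lambda)N_\lambda$. It is pointwise continuous in $\lambda$, with $H_0=\Hq$ and $H_1=\Hl$. Its mean is also continuous in $\lambda$ by dominated convergence, since $H_\lambda$ stays between two distribution functions with finite first moments. The intermediate value theorem completes the proof.
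\end{proof}

\end{document}
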